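\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Total Variation Distance between Product Distributions: a Proof by Swapping Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avital, Kontorovich, Vershynin, and Zou showed that the total variation distance between two product measures is comparable to $\min\{1,A\}$, where $A$ is the expected Euclidean norm of the vector of midpoint scores. We give a short, self-contained proof, which yields $1-e^{-A/6}\le\TV\le2A$. It rests on the observation that swapping the two marginals in any set of coordinates changes the distance by a factor of at most two. We also reduce $A$ to a scalar equation, with optimal constants, using Jensen's inequality in place of Lata\l a's moment theorem.
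\end{abstract}
\maketitle

\section{Main results}

The total variation distance between product measures governs the error of binary tests based on independent observations~\cite{LeCamYang2000}. Computing it exactly is $\#\mathsf P$-hard~\cite{Bhattacharyya2023}, although it can be approximated in polynomial time~\cite{Feng2023}. Kontorovich~\cite{Kontorovich2025} asked for tractable upper and lower bounds that differ by a constant factor. Smirnov~\cite{Smirnov2026} found such bounds for Bernoulli products. Independently, Avital, Kontorovich, Vershynin, and Zou~\cite{AKVZ2026} found them for arbitrary products.

The proof in~\cite{AKVZ2026}, like an earlier argument in~\cite{Kontorovich2026}, is a linearization. It expands the difference of the densities into monomials, estimates the linear part by the Marcinkiewicz--Zygmund inequality, bounds the remainder in $L^2$, and shows that the remainder is negligible when the total variance is small. Large variance is treated separately. Lata\l a's theorem~\cite{Latala1997} then turns the resulting formula into a scalar equation.

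The aim of this note is a simpler proof of both results of~\cite{AKVZ2026}, in full generality. We insert random signs into the total variation distance itself, which takes only the triangle inequality. No expansion, remainder estimate, or division into variance regimes is needed, and the constants come out explicitly.

We keep the notation of~\cite{AKVZ2026}. Write $\TV(P,Q):=\sup_F|P(F)-Q(F)|$, where $F$ runs over measurable sets. For $i=1,\ldots,n$, let $P_i,Q_i$ be probability measures on an arbitrary measurable space $(\mathsf X_i,\mathcal F_i)$, and put
\[
\mathbf P:=\bigotimes_{i=1}^nP_i,\qquad
\mathbf Q:=\bigotimes_{i=1}^nQ_i,\qquad
M_i:=\frac{P_i+Q_i}2,\qquad
u_i:=\frac{\dd(P_i-Q_i)}{\dd(P_i+Q_i)}\in[-1,1].
\]
Take independent $X_i\sim M_i$. The \emph{midpoint scores} $U_i:=u_i(X_i)$ form a random vector $U$, and we set
\[
A:=\E\|U\|_2=\E\Bigl(\sum_{i=1}^nU_i^2\Bigr)^{1/2}.
\]
The following is \cite[Theorem~1.1]{AKVZ2026} with explicit constants.

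\begin{theorem}\label{thm:score}
For all $n$ and all $P_i,Q_i$,
\begin{equation}\label{eq:main}
1-e^{-A/6}\le\TV(\mathbf P,\mathbf Q)\le2A.
\end{equation}
In particular, $\frac17\min\{1,A\}\le\TV(\mathbf P,\mathbf Q)\le2\min\{1,A\}$.
\end{theorem}

The second result is the corresponding form of \cite[Theorem~1.2]{AKVZ2026}.

\begin{theorem}\label{thm:proxy}
For $t>0$, let
\[
G(t):=\sum_{i=1}^n\log\E\sqrt{1+\frac{U_i^2}{t^2}}.
\]
If $\mathbf P\ne\mathbf Q$, the equation $G(T)=\frac12$ has exactly one solution $T>0$. If $\mathbf P=\mathbf Q$, put $T:=0$. In both cases,
\begin{equation}\label{eq:AT}
\frac A{\sqrt{e-1}}\le T\le2A.
\end{equation}
Consequently, $\frac1{13}\min\{1,T\}\le\TV(\mathbf P,\mathbf Q)\le3\min\{1,T\}$.
\end{theorem}

The constant $2$ in \eqref{eq:main} and both constants in \eqref{eq:AT} are optimal; see Section~\ref{sec:optimal}. The ingredients borrowed from earlier papers, of which \cite{Smirnov2026} is the closest in method, are listed at the end of the note.

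\section{The proofs}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
Write $\tau:=\TV(\mathbf P,\mathbf Q)$. The densities of $P_i$ and $Q_i$ with respect to $M_i$ are $1+u_i$ and $1-u_i$, so
\[
\tau=\E|\Phi(U)|,\qquad\text{where}\qquad
\Phi(x):=\frac12\Bigl(\prod_i(1+x_i)-\prod_i(1-x_i)\Bigr).
\]

\emph{Swapping marginals.}
Given $\eps\in\{-1,1\}^n$, swap $P_i$ and $Q_i$ in each coordinate with $\eps_i=-1$, and let $\tau_\eps$ be the distance between the two new products. A swap keeps $M_i$ and changes the sign of $u_i$. Hence $\tau_\eps=\E|\Phi(\eps U)|$, where $\eps U:=(\eps_iU_i)_i$.

Write $\mathbf P=P'\otimes P''$ and $\mathbf Q=Q'\otimes Q''$, where the second factors collect the swapped coordinates (an empty product is a point mass). Then
\begin{equation}\label{eq:swap}
\tau_\eps=\TV(P'\otimes Q'',Q'\otimes P'')
\le\TV(P',Q')+\TV(P'',Q'')\le2\tau.
\end{equation}
The first inequality is the triangle inequality through $Q'\otimes Q''$. The second holds because passing to a marginal cannot increase the distance. Swapping twice restores the original pair, so also $\tau\le2\tau_\eps$. Averaging over uniformly random $\eps$ gives
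\begin{equation}\label{eq:sym}
\frac\tau2\le\E D(U)\le2\tau,
\qquad\text{where}\qquad
D(a):=\E_\eps|\Phi(\eps a)|.
\end{equation}

\emph{Averaging over the signs.}
Fix $a\in[-1,1]^n$ and put $r:=\|a\|_2$. We claim that
\begin{equation}\label{eq:D}
\frac{r-r^2}{\sqrt3}\le D(a)\le r.
\end{equation}
The products $\prod_i(1\pm\eps_ia_i)$ are nonnegative with mean $1$, so $0\le D(a)\le1$ and we may assume $r<1$. Set $Z:=\sum_i\eps_i\artanh a_i$ and $B:=\prod_i\sqrt{1-a_i^2}$. Then $\prod_i(1\pm\eps_ia_i)=Be^{\pm Z}$, and therefore
\[
D(a)=B\,\E|\sinh Z|,\qquad 1=B\,\E\cosh Z.
\]
Note also that $B\ge B^2\ge1-r^2\ge1-r$. Since $\cosh Z=\sqrt{1+\sinh^2Z}$, Jensen's inequality gives $1\ge\sqrt{B^2+D(a)^2}$, so $D(a)^2\le1-B^2\le r^2$. In the other direction, $|\sinh Z|\ge|Z|$ and $|\artanh a_i|\ge|a_i|$, so Khintchine's inequality\footnote{For a Rademacher sum $Z$ with variance $\sigma^2$, one has $\E|Z|\ge\sigma/\sqrt3$. Indeed, $\E Z^4\le3\sigma^4$, and H\"older's inequality gives $\sigma^6\le(\E|Z|)^2\,\E Z^4$.} gives
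\[
D(a)\ge B\,\E|Z|\ge(1-r)\,\frac r{\sqrt3}.
\]
This proves \eqref{eq:D}.

\emph{Conclusion.}
Substitute \eqref{eq:D} into \eqref{eq:sym}. With $\rho:=\E\|U\|_2^2$, we obtain
\[
\tau\le2A\qquad\text{and}\qquad A\le2\sqrt3\,\tau+\rho\le6\max\{\tau,\rho/2\}.
\]
The first inequality is the upper bound in \eqref{eq:main}. The second implies the lower bound, because $1-\tau\le e^{-\tau}$ and, by the usual Hellinger estimate,
\[
1-\tau=\E\min\Bigl\{\prod_i(1+U_i),\prod_i(1-U_i)\Bigr\}
\le\prod_i\E\sqrt{1-U_i^2}
\le\prod_i\Bigl(1-\frac12\E U_i^2\Bigr)\le e^{-\rho/2}.
\]
The last assertion of the theorem follows from $\tau\le1$ and $1-e^{-x}\ge x/(1+x)$ for $x\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proxy}]
By \eqref{eq:main}, $A=0$ exactly when $\mathbf P=\mathbf Q$, so assume $A>0$. Then $G$ is continuous and strictly decreasing. Independence and Jensen's inequality give
\begin{equation}\label{eq:G-lower}
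e^{G(t)}=\E\prod_i\sqrt{1+\frac{U_i^2}{t^2}}
\ge\E\sqrt{1+\frac{\|U\|_2^2}{t^2}}
\ge\sqrt{1+\frac{A^2}{t^2}}.
\end{equation}
Thus $G\bigl(A/\sqrt{e-1}\bigr)\ge\frac12$.

To bound $G$ from above, leave out one coordinate at a time. The variable $W_i:=(\sum_{j\ne i}U_j^2)^{1/2}$ is independent of $U_i$, and it satisfies $\|U\|_2\le|U_i|+W_i$ and $\E W_i\le A$. With the convention $0/0:=0$, Jensen's inequality conditionally on $U_i$ yields
\[
A=\sum_i\E\frac{U_i^2}{\|U\|_2}
\ge\sum_i\E\frac{U_i^2}{|U_i|+W_i}
\ge\sum_i\E\frac{U_i^2}{|U_i|+A}.
\]
Using $\log y\le y-1$ and $\sqrt{1+x^2}-1\le x^2/(1+|x|)$, we deduce that
\[
G(2A)\le\frac1{2A}\sum_i\E\frac{U_i^2}{|U_i|+2A}\le\frac12.
\]
Hence $T$ exists, is unique, and satisfies \eqref{eq:AT}. Now \eqref{eq:main} gives $1-e^{-T/12}\le\TV(\mathbf P,\mathbf Q)\le3T$, which implies the last assertion.
\end{proof}

\section{Examples and applications}

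\subsection{Optimality of the constants}\label{sec:optimal}

Let $P_i=\Ber(2p)$ and $Q_i=\Ber(0)$ for every $i$, where $0<p<1/2$. Then $U_i=1$ with probability $p$, and $U_i=-p/(1-p)$ otherwise. Fix $n$ and let $p\downarrow0$. We have
\[
\frac{\TV(\mathbf P,\mathbf Q)}p=\frac{1-(1-2p)^n}p\to2n,
\qquad
\frac Ap\to n+\sqrt n.
\]
Moreover, for each $s>0$,
\[
G(sp)\to n\log\Bigl(\sqrt{1+s^{-2}}+s^{-1}\Bigr)=n\arsinh(1/s),
\]
so $T/p\to1/\sinh(1/(2n))$ by the monotonicity of $G$. If we now let $n\to\infty$, both $\TV(\mathbf P,\mathbf Q)/A$ and $T/A$ tend to $2$. The upper constants in \eqref{eq:main} and \eqref{eq:AT} are therefore optimal.

Next take $n=1$, $P_1=\Ber(\frac{1+a}2)$, and $Q_1=\Ber(\frac{1-a}2)$ with $0<a\le1$. Then $|U_1|=a$, so \eqref{eq:G-lower} is an equality and $T=A/\sqrt{e-1}$.

\begin{remark}
The constant $6$ in \eqref{eq:main} is not optimal. By Szarek's theorem~\cite{Szarek1976}, $\E|\sum_i\eps_ib_i|\ge\|b\|_2/\sqrt2$ for all $b\in\mathbb R^n$. Using this in the proof of \eqref{eq:D} replaces $6$ by $2+2\sqrt2$.
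\end{remark}

\subsection{Tensorization bounds}

As observed in \cite[Section~3.2]{AKVZ2026}, a lower bound in terms of $A$ implies the tensorization inequality of~\cite{Kontorovich2025}. Here it takes the following form.

\begin{corollary}
If $\delta_i:=\TV(P_i,Q_i)$, then $\TV(\mathbf P,\mathbf Q)\ge1-e^{-\|\delta\|_2/6}$.
\end{corollary}

\begin{proof}
Since $\delta_i=\E|U_i|$, Jensen's inequality gives $A\ge\|\delta\|_2$. Apply \eqref{eq:main}.
\end{proof}

\subsection*{Overlap with earlier work}
Up to the values of the constants, both theorems are due to Avital, Kontorovich, Vershynin, and Zou~\cite{AKVZ2026}. The identity $\tau=\E|\Phi(U)|$ and the Hellinger estimate appear there and in~\cite{Kontorovich2026}. The latter also uses the parametrization by hyperbolic functions.

The quantity $D(a)$ is the distance between the symmetric Bernoulli products $\bigotimes_i\Ber(\frac{1\pm a_i}2)$. Kontorovich~\cite{Kontorovich2025} reduced his lower bound to such products. He proved that $D(a)$ is at most $\|a\|_2$, and at least a constant times $\min\{1,\|a\|_2\}$ by applying a Khintchine-type inequality to the log-likelihood ratio. Our \eqref{eq:D} is a quick variant of these bounds.

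Smirnov~\cite{Smirnov2026} also averages over symmetric Bernoulli products. He reaches them by comparing $\TV(\mathbf P,\mathbf Q)$ with $\TV(\mathbf P\otimes\mathbf Q,\mathbf Q\otimes\mathbf P)$ and conditioning on the coordinates where two Bernoulli samples disagree, which leads to a different proxy. Inequality \eqref{eq:swap} has the same proof as his doubling lemma, but is applied to two blocks of a single sample. This removes the second sample and the conditioning, works on any measurable spaces, and produces the midpoint scores directly.

Finally, \eqref{eq:AT} with other constants is a case of Lata\l a's theorem~\cite{Latala1997}, and similar implicit formulas for first moments go back to Klass~\cite{Klass1980}. Leaving out one term before applying Jensen's inequality is a standard device.

\subsection*{Use of generative AI}
This note was written by an AI system.

\end{document}
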